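# A short proof of Le Meur's theorem on smash products of skew Calabi–Yau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Meur proved that the smash product $A\#H$ of a skew Calabi–Yau algebra by a skew Calabi–Yau Hopf algebra is skew Calabi–Yau, and he computed its Nakayama automorphism. We obtain this by dualising one resolution and observing that a single $H$-module is free in two ways. The same computation gives his inverse dualising complex for dg algebras, the bijectivity of the antipode, and his theorem on Van den Bergh duality. One clause of his converse is false. We give a counterexample and a necessary and sufficient condition that replaces it.

## 1. The theorem

We work over a field $k$, and all algebras are nonzero. Let $H$ be a Hopf algebra with coproduct $h\mapsto h_1\otimes h_2$, counit $\varepsilon$ and antipode $S$. Let $A$ be an $H$-module algebra. The smash product $\Lambda=A\#H$ is $A\otimes H$ with the rule $ha=(h_1\cdot a)h_2$. This rule gives
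$$
aS(h)=S(h_1)(h_2\cdot a),\qquad S(h)a=(S(h_2)\cdot a)S(h_1),\qquad ah=h_2\,(S^{-1}(h_1)\cdot a). \tag{1}
$$
The last identity requires $S$ to be bijective. In that case multiplication $H\otimes A\to\Lambda$ is bijective too.

### Duality

For a bimodule $X$ over an algebra $B$, put $X^\vee=\operatorname{Hom}_{B^e}(X,B\otimes B)$, using the outer structure of $B\otimes B$. Write $f(x)=f'(x)\otimes f''(x)$, with summation understood. Then $X^\vee$ is a bimodule via
$$(afb)(x)=f'(x)b\otimes af''(x).$$

The algebra $B$ is *smooth* if it is a perfect $B^e$-module. A smooth algebra has *Van den Bergh duality* in dimension $n$ if $\operatorname{Ext}^*_{B^e}(B,B^e)$ is concentrated in degree $n$, where it is an invertible bimodule $U_B$. It is *skew Calabi–Yau* if moreover some $u\in U_B$ is a basis both on the left and on the right. The equation $ub=\mu_B(b)u$ then defines a *Nakayama automorphism*. A bimodule with such a two-sided basis element is automatically invertible.

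We use the following standard facts of Morita theory.

**(M)** If $U$ is an invertible $B$-bimodule, then $U\otimes_B-$ is an equivalence. On each side, $U$ is finitely generated projective, and its endomorphism ring is $B$ acting on the other side. Consequently, an element that is a basis on one side is a basis on the other.

### The weak homological determinant

Fix a projective bimodule resolution $P\to A$ which is also a complex of $H$-modules, with $H$-linear augmentation and
$$h\cdot(apb)=(h_1\cdot a)(h_2\cdot p)(h_3\cdot b).$$
The bar resolution with the diagonal action is one. Put $D=P^\vee$. When $S$ is bijective, $H$ acts on the complex $D$ on the right by
$$
(\varphi\triangleleft h)(p)=S(h_1)\cdot\varphi'(h_2\cdot p)\ \otimes\ S^{-1}(h_3)\cdot\varphi''(h_2\cdot p). \tag{2}
$$
This is an action because $S^{\pm1}$ reverse products. The map $\varphi\triangleleft h$ is $A$-bilinear because
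$$S(h_1)\cdot((h_2\cdot a)c)=a\,(S(h)\cdot c),\qquad S^{-1}(h_2)\cdot(c\,(h_1\cdot b))=(S^{-1}(h)\cdot c)\,b .$$
Le Meur's left action [LM, §5.4] is $h\rightharpoonup\varphi=\varphi\triangleleft S(h)$.

Suppose $A$ has Van den Bergh duality. A *weak homological determinant* is defined exactly when $U_A$ has a left basis element $u$ [LM, §7.2]. Writing $h\rightharpoonup u=\lambda(h)u$, it is the map
$$\operatorname{whdet}(h)=S^{-2}(h_2)\cdot\lambda(S^{-3}(h_1)).$$
It is called a *homological determinant* if its values lie in $k$. Le Meur's formula uses $\theta(h)=\operatorname{whdet}(S^2(h_1))h_2\in\Lambda$. With $\delta=\lambda\circ S^{-1}$, this simplifies to
$$
u\triangleleft h=\delta(h)u,\qquad \theta(h)=(h_2\cdot\delta(h_1))\,h_3=h_2\,\delta(h_1). \tag{3}
$$

### Statements

**Theorem 1.** *Let $A$ and $H$ be skew Calabi–Yau in dimensions $n$ and $d$. Then $S$ is bijective and $\operatorname{Ext}^d_H(k,H)$ is a one-dimensional right $H$-module. If $\int_\ell$ is its character, then $\mu_H(h)=S^{-2}(h_1)\int_\ell(h_2)$ is a Nakayama automorphism of $H$. The algebra $\Lambda$ is skew Calabi–Yau in dimension $n+d$, with Nakayama automorphism*
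$$\mu_\Lambda(ah)=\mu_A(a)\,\theta(\mu_H(h)),$$
*where $\mu_A$ and $\theta$ come from any left basis element $u$ of $U_A$.*

**Theorem 2.** *Let $A$ and $H$ be smooth, and let $S$ be bijective.*

1. *$\Lambda$ has Van den Bergh duality if and only if both $A$ and $H$ do. The dimensions then add.*
2. *If $\Lambda$ is skew Calabi–Yau, then so is $H$, and the following are equivalent:*
   - *(a) $A$ is skew Calabi–Yau;*
   - *(b) the action has a weak homological determinant;*
   - *(c) some Nakayama automorphism of $\Lambda$ maps $A$ onto $A$.*

   *In particular, $A$ is then skew Calabi–Yau if a homological determinant exists, or if $\Lambda$ is Calabi–Yau.*

These statements contain Le Meur's main theorem [LM, Theorem 4], with one exception. He asserts that (b) always holds when $\Lambda$ is skew Calabi–Yau. Section 6 disproves this.

## 2. Earlier proofs and what is new

Farinati [F] proved that Van den Bergh duality passes from $A$ to $A\#H$ when $H$ is Calabi–Yau. Brown and Zhang [BZ] computed $\mu_H$ for noetherian $H$ with bijective antipode. Reyes, Rogalski and Zhang [RRZ] obtained the formula for $\mu_\Lambda$ when $H$ is finite-dimensional and $A$ is noetherian and connected graded. I know of two proofs of Theorem 1 in general.

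* **Le Meur [LM]** uses auxiliary algebras $\Delta_i$, fibrant replacements, a compactness argument for smoothness, and a chain of quasi-isomorphisms whose module structures are checked individually. He also develops duals, tensor products and inverses of equivariant bimodules, and he treats $H$ with Ischebeck's spectral sequence.
* **Zhu [Z]** treats the more general case of faithfully flat Hopf–Galois extensions. He uses Ştefan's spectral sequence [S], Hopf bimodule structures on Ext groups, structure theorems for relative Hopf modules and bimodules, and an invertibility criterion. He quotes the facts about $H$ from [LM]. Smoothness for such extensions was proved by Le Clainche [LC], also by spectral sequences.

The proof of Theorem 1 in §§3–4 uses only tensor–Hom adjunction, basic properties of perfect complexes, (M), and the freeness of the diagonal module $V\otimes H$. It is shorter for three reasons.

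1. We dualise an actual resolution of $\Lambda$. Smoothness is visible from it, and its dual inherits all the required module structures and their compatibilities. Only one identity, (5), has to be computed.
2. That identity exhibits an $H$-module as free in two ways. This gives a two-sided basis of $U_\Lambda$ directly, so no inverse bimodule or invertibility criterion is needed.
3. The facts about $H$ follow from the case $A=k$ and a one-line dimension count.

The counterexample and criterion (c) are also new, as far as I know.

The building blocks are known. The action (4) extends the Miyashita–Ulbrich action used in [S]. The resolution is a form of the smash product resolutions of Walton–Witherspoon [WW] and Negron [N]. A version of (R) below is [LM, §5.2]. Lemma 5, used only for Theorem 2, is in [Z, §1.3], and we reprove it. We do not treat general Hopf–Galois extensions or the further applications in [LM].

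## 3. One resolution and its dual

In this section $A$ may be a dg algebra. Then $P$ is taken to be K-projective, as the bar resolution is, and Koszul signs are understood. Since $H$ lies in degree $0$, moving its elements produces no signs.

We use two standard facts about K-projective perfect dg modules (see [K]). For an ordinary algebra, these modules are just the complexes homotopy equivalent to bounded complexes of finitely generated projectives.

* They are stable under extension of scalars, shifts, cones and direct summands.
* Hom out of such a module commutes with direct sums up to quasi-isomorphism.

Suppose that the trivial right $H$-module has a finite resolution $Q\to k$ by finitely generated projectives. This holds when $H$ is smooth: apply $k\otimes_H-$ to a finite bimodule resolution of $H$, which splits as a complex of left modules. Put
$$E=\operatorname{Hom}_{H^{op}}(Q,H),$$
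a bounded complex of finitely generated projective left $H$-modules.

**Proposition 3.** *Let $A$ be smooth and $S$ bijective. Then $\Lambda$ is smooth. Moreover, $\operatorname{RHom}_{\Lambda^e}(\Lambda,\Lambda^e)$ is represented by a dg $\Lambda$-bimodule $\Omega$ that receives a map of dg $A$-bimodules*
$$D\otimes E\to\Omega,\qquad \varphi\otimes e\mapsto[\varphi,e],$$
*with the following properties.*

* **(R)** *The map $D\otimes E\otimes H\to\Omega$, $\ \varphi\otimes e\otimes h\mapsto[\varphi,e]h$, is bijective.*
* **(L)** *The map $H\otimes D\otimes E\to\Omega$, $\ h\otimes\varphi\otimes e\mapsto h[\varphi,e]$, is bijective.*
* **(C)** $\ [\varphi,h_2e]\,S^2(h_1)=h_2\,[\varphi\triangleleft h_1,e]$.

*If $A=P=k$, everything except* (L) *holds for arbitrary $S$, with $\varphi\triangleleft h=\varepsilon(h)\varphi$.*

**Proof.** *Step 1: the resolution.* For $X=P$ or $X=A$, put $F(X)=\Lambda\otimes_AX\otimes_A\Lambda$. The algebra $H$ acts on $F(X)$ on the left, by $\Lambda$-bimodule endomorphisms:
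$$
h*(x\otimes p\otimes y)=xS(h_1)\otimes h_2\cdot p\otimes h_3y. \tag{4}
$$
This respects the two tensor products over $A$, by the first identity in (1) and the rule $ha=(h_1\cdot a)h_2$.

Identify $F(A)=\Lambda\otimes_A\Lambda$ with $\Lambda\otimes H$. The map $x\otimes y\mapsto xy_1\otimes y_2$ is bijective, with inverse $x\otimes y\mapsto xS(y_1)\otimes y_2$. It turns (4) into left multiplication on the factor $H$. It also turns the multiplication map $F(A)\to\Lambda$ into $\mathrm{id}\otimes\varepsilon$. Hence the second of the bimodule maps
$$
K:=Q\otimes_HF(P)\longrightarrow Q\otimes_HF(A)\longrightarrow k\otimes_HF(A)=\Lambda
$$
is the quasi-isomorphism $Q\otimes\Lambda\to\Lambda$. The first is a quasi-isomorphism because $F(X)\cong H\otimes X\otimes H$ as a complex and $Q$ is a bounded complex of projectives.

The module $F(P)=\Lambda^e\otimes_{A^e}P$ is K-projective and perfect. The complex $K$ is built by finitely many shifts and cones from summands of finite sums of copies of $F(P)$, so it has the same properties. Thus $\Lambda$ is smooth, and $K^\vee$ represents $\operatorname{RHom}_{\Lambda^e}(\Lambda,\Lambda^e)$.

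*Step 2: the dual.* By adjunction,
$$
K^\vee=\operatorname{Hom}_{H^{op}}(Q,F(P)^\vee)=F(P)^\vee\otimes_HE,\qquad F(P)^\vee=\operatorname{Hom}_{A^e}(P,\Lambda\otimes\Lambda).
$$
The right action $*$ of $H$ on $F(P)^\vee$ is dual to (4), so it commutes with the $\Lambda$-bimodule structure.

As an outer $A$-bimodule, $\Lambda\otimes\Lambda$ is the direct sum of the copies $Ay\otimes xA$ of $A\otimes A$, where $x,y$ run through a basis of $H$. Regard $D$ as a subcomplex of $F(P)^\vee$. Since $P$ is perfect, the inclusion
$$
M:=\Lambda D\Lambda=\bigoplus_{x,y}xDy\ \cong\ H\otimes D\otimes H\ \hookrightarrow\ F(P)^\vee
$$
is a quasi-isomorphism. For $\varphi\in D$, the last two identities in (1) give
$$
\begin{aligned}
(\varphi*h)(p)&=S(h_1)\,\varphi'(h_2\cdot p)\otimes\varphi''(h_2\cdot p)\,h_3\\
&=\big(S(h_2)\cdot\varphi'(h_3\cdot p)\big)S(h_1)\otimes h_5\big(S^{-1}(h_4)\cdot\varphi''(h_3\cdot p)\big).
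\end{aligned}
$$
Comparing with (2), we obtain, for $x,y\in H$,
$$
(x\varphi y)*h=xh_3\,(\varphi\triangleleft h_2)\,S(h_1)y. \tag{5}
$$
So $M$ is stable under $*$. Put
$$\Omega=M\otimes_HE,\qquad[\varphi,e]=\varphi\otimes_He.$$
Since $E$ is a bounded complex of projectives, $\Omega\to K^\vee$ is a quasi-isomorphism of dg $\Lambda$-bimodules.

*Step 3: $M$ is free in two ways.* For any right $H$-module $V$, the diagonal modules $V\otimes H$ and $H\otimes V$ are free on the subspaces $V\otimes1$ and $1\otimes V$. Indeed, the maps
$$v\otimes h\mapsto vh_1\otimes h_2,\qquad h\otimes v\mapsto h_1\otimes vh_2$$
have inverses $v\otimes h\mapsto vS(h_1)\otimes h_2$ and $h\otimes v\mapsto h_1\otimes vS^{-1}(h_2)$.

By (5), $M$ is a diagonal module of the first kind, with $x$ as the factor in $H$. So it is free on the subspace $DH$, which gives (R).

Now write $y=S(z)$, so that $S(h_1)y=S(zh_1)$. Then $M$ is a diagonal module of the second kind, with $z$ as the factor in $H$. So it is free on $HD$, which gives (L).

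Finally, (5) gives $[\varphi,he]=h_3[\varphi\triangleleft h_2,e]S(h_1)$. Since $S(h_2)S^2(h_1)=\varepsilon(h)$, we get
$$
[\varphi,h_2e]S^2(h_1)=h_4[\varphi\triangleleft h_3,e]\,S(h_2)S^2(h_1)=h_2[\varphi\triangleleft h_1,e].
$$
This is (C).

Outside the proof of (L), we used $S^{-1}$ only to move elements of $H$ past elements of $A$. For $A=k$ this is unnecessary. ∎

By the Künneth formula over $k$, properties (R), (L) and (C) also hold for the cohomologies of $D$, $E$ and $\Omega$.

**Le Meur's form of the result.** Apply (C) to the right-hand side below and use $S(h_1)h_2=\varepsilon(h)$. This gives
$$
h[\varphi,e]=[h_1\rightharpoonup\varphi,\ h_3e]\,S^2(h_2). \tag{6}
$$
Make $Q$ a projective resolution of the trivial *left* module by $hq=qS(h)$. Then $f\mapsto S\circ f$ identifies $\operatorname{Hom}_H(Q,H)$ with $E$, and the two actions are related by
$$he=eS^{-1}(h). \tag{7}$$
Write $\varphi\otimes\ell\otimes e$ for $[\varphi,e]\ell$. By (R), (6) and (7), we have $\Omega=D\otimes H\otimes\operatorname{RHom}_H(k,H)$, with
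$$
\begin{aligned}
a(\varphi\otimes\ell\otimes e)b&=a\varphi\,(\ell_1\cdot b)\otimes\ell_2\otimes e,\\
h(\varphi\otimes\ell\otimes e)h'&=(h_1\rightharpoonup\varphi)\otimes S^2(h_2)\ell h'\otimes eS^{-1}(h_3).
\end{aligned}
$$
This is the general description of the inverse dualising complex in [LM, Proposition 5.5.1].

## 4. Proof of Theorem 1

**Lemma 4.** *Let $H$ have Van den Bergh duality in dimension $d$. Then $\mathrm H^*(E)$ is one-dimensional and lies in degree $d$. Let $\chi$ be its character, and put $\sigma(h)=S^2(h_1)\chi(h_2)$. Then $S$ and $\sigma$ are bijective, and $H$ is skew Calabi–Yau with Nakayama automorphism $\sigma^{-1}=\mu_H$.*

**Proof.** Apply Proposition 3 with $A=k$. By (R), $I=\mathrm H^*(E)$ lies in degree $d$, and $U_H\cong I\otimes H$ as a right module. By (M), there is a left module $N$ with
$$k\cong U_H\otimes_HN\cong I\otimes N.$$
Hence $\dim I=1$.

Let $e$ span $I$. Then $v=[1,e]$ is a right basis of $U_H$, and therefore also a left basis by (M). Relation (C) reads $v\sigma(h)=hv$. So $\sigma$ is bijective and $\sigma^{-1}$ is a Nakayama automorphism.

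The map $h\mapsto h_1\chi(h_2)$ has inverse $h\mapsto h_1\chi(S(h_2))$. Thus $S^2$, and hence $S$, is bijective, and
$$\sigma^{-1}(h)=S^{-2}(h_1)\chi(S^{-1}(h_2)).$$
Now $\chi S^{-1}=\chi S$, since both are convolution inverses of $\chi$. By (7), $\operatorname{Ext}^d_H(k,H)$ is one-dimensional with character $\int_\ell=\chi S$. So $\sigma^{-1}=\mu_H$. ∎

**Proof of Theorem 1.** Lemma 4 gives the assertions about $H$. By Proposition 3, $\Lambda$ is smooth and $\operatorname{Ext}^*_{\Lambda^e}(\Lambda,\Lambda^e)=\mathrm H^*(\Omega)$ is concentrated in degree $n+d$.

Let $e$ span $\mathrm H^d(E)$, and put $v=[u,e]$. Then
$$v\,ah=[ua,e]\,h,\qquad ha\,v=h\,[au,e].$$
By (M), $u$ is a basis of $U_A$ on both sides. So (R) and (L) say that $v$ is a $\Lambda$-basis of $\mathrm H^{n+d}(\Omega)$ on both sides. Thus $\Lambda$ is skew Calabi–Yau.

We have $va=\mu_A(a)v$. By (C) and (3),
$$v\,\sigma(h)=h_2\,\delta(h_1)\,v=\theta(h)\,v.$$
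Therefore $v\,ah=\mu_A(a)\,\theta(\sigma^{-1}(h))\,v$, which is the required formula. ∎

**Remark.** Let $H$ have Van den Bergh duality, and let $A$ be any smooth $H$-module dg algebra. By Step 3, $M\otimes_H-$ preserves quasi-isomorphisms, so we may replace $E$ by its one-dimensional cohomology. Thus $\Omega\simeq(D\otimes H)[-d]$, where (6) becomes
$$h(\varphi\otimes\ell)=(h_1\rightharpoonup\varphi)\otimes\sigma(h_2)\ell .$$
This is [LM, Proposition 2]. Taking cohomology gives the formula for $U_\Lambda$ in [LM, Theorem 3].

## 5. Proof of Theorem 2

**Lemma 5** (see [Z, §1.3]). *Let $B$ be smooth, with $U=\operatorname{Ext}^*_{B^e}(B,B^e)$ concentrated in degree $n$. If $U$ is finitely generated projective on each side, then it is invertible.*

**Proof.** Let $C\to B$ be a finite resolution by finitely generated projective bimodules. Both $C^\vee[n]$ and $U\otimes_BC$ are bounded complexes of finitely generated projective bimodules whose only cohomology is $U$, in degree $0$. They are therefore homotopy equivalent.

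Let $U^*=\operatorname{Hom}_B(U,B)$ be the dual of the left module $U$. Consider the map of complexes of bimodules
$$
C^\vee\otimes_BU^*\to(U\otimes_BC)^\vee,\qquad \varphi\otimes f\mapsto\big(u\otimes c\mapsto f(u\varphi'(c))\otimes\varphi''(c)\big).
$$
It is bijective, because for a term $B\otimes B$ it is the canonical isomorphism $U^*\otimes B\to\operatorname{Hom}_B(U,B\otimes B)$. We obtain homotopy equivalences
$$
U\otimes_BC\otimes_BU^*\ \simeq\ C^\vee[n]\otimes_BU^*\ \cong\ (U\otimes_BC)^\vee[n]\ \simeq\ C^{\vee\vee}\cong C .
$$
Taking $\mathrm H^0$ gives $U\otimes_BU^*\cong B$. Exchanging left and right gives an inverse on the other side. ∎

**Proof of Theorem 2(1).** Let $U$, $I$ and $W$ be the cohomologies of $D$, $E$ and $\Omega$. By (R), $W\cong U\otimes I\otimes H$. Together with Lemma 4, this shows that either condition in the statement forces $U,I,W$ to be nonzero and concentrated in single degrees $n,d,n+d$. Properties (R) and (L) give
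$$
W\cong(U\otimes_A\Lambda)\otimes I,\qquad W\cong(\Lambda\otimes_AU)\otimes I, \tag{8}
$$
as $(A,\Lambda)$-bimodules and as $(\Lambda,A)$-bimodules, respectively.

Suppose $A$ and $H$ have Van den Bergh duality. Then $\dim I=1$, and $U$ is finitely generated projective on each side. By (8), so is $W$. Lemma 5 shows that $W$ is invertible.

Conversely, suppose $W$ is invertible. It is then finitely generated projective over $\Lambda$ on each side, and hence projective over $A$ on each side. By (8), on each side it is a direct sum of copies of the $A$-module $U$. So $U$ is projective on each side.

Finite generation of $W$ forces $\dim I<\infty$. It also gives finitely many $u_i\in U$ such that the $u_i\otimes1$ generate $U\otimes_A\Lambda$. Then
$$\Big(U\big/\textstyle\sum u_iA\Big)\otimes H=\Big(U\big/\textstyle\sum u_iA\Big)\otimes_A\Lambda=0,$$
so $U$ is finitely generated on the right. The same argument applies on the left. By Lemma 5, $A$ has Van den Bergh duality.

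Finally, (R) and (L) for the algebra $k$ show that $\operatorname{Ext}^*_{H^e}(H,H^e)$ lies in degree $d$ and is free of rank $\dim I$ on each side. By Lemma 5, $H$ has Van den Bergh duality. ∎

**Proof of Theorem 2(2).** By part (1) and Lemma 4, $H$ is skew Calabi–Yau, $\dim I=1$, and $U=U_A$ is invertible. So (a)⇔(b) is (M), and (a)⇒(c) follows from Theorem 1.

Assume (c). Let $v$ be a two-sided basis of $W$ whose Nakayama automorphism $\mu$ satisfies $\mu(A)=A$. By (R), $U\cong W\otimes_Hk$ as a left $A$-module. Since $W=v\Lambda$ is free, the map $a\mapsto va\otimes1$ is a bijection $A\to W\otimes_Hk$. As $va=\mu(a)v$ and $\mu$ restricts to a bijection of $A$, the element $v\otimes1$ is a left $A$-basis. This proves (b). ∎

## 6. A weak homological determinant need not exist

We use one classical fact (see [Kr]). The coordinate ring $R$ of a smooth affine complex variety of dimension $n$ has Van den Bergh duality in dimension $n$. Its bimodule $U_R$ is $\bigwedge^n_R\operatorname{Der}(R)$, with equal left and right actions.

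Let
$$T=\mathbb C[x,y,z]/(xy+z^2-1)=R\oplus L,$$
where $R$ and $L$ are the even and odd parts for $(x,y,z)\mapsto(-x,-y,-z)$. This involution acts freely on the smooth surface $\operatorname{Spec}T$. So $\operatorname{Spec}R$ is smooth, and its bivector fields are the invariant bivector fields on $\operatorname{Spec}T$. The residue form $dx\wedge dz/x$ is a nowhere vanishing regular $2$-form on $\operatorname{Spec}T$, and it is odd. Hence $U_R\cong L$.

The $R$-module $L$ is not cyclic. A generator would divide $x$, $y$ and $z$, so it would be an odd unit of $T$. But the units of $T$ are constant. Indeed, $T\subset\mathbb C[x^{\pm1},z]$, so every unit has the form $cx^m$, and $m=0$ because $x$ vanishes at $(0,0,1)$.

Let $H=\mathbb C[\mathbb Z/2]$ act on $A=R\times R$ by exchanging the factors. Then $A$ and $H$ are smooth, $S$ is bijective, and $\Lambda\cong M_2(R)$. The separable algebras $\mathbb C\times\mathbb C$ and $M_2(\mathbb C)$ are Calabi–Yau in dimension $0$. Tensoring a resolution of $R$ with them gives
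$$U_A\cong L\times L,\qquad U_\Lambda\cong M_2(L),$$
both in degree $2$. The matrix
$$g=\begin{pmatrix}z&x\\y&-z\end{pmatrix}\in M_2(L)$$
satisfies $g^2=1$. It is therefore a basis of $M_2(L)$ over $M_2(R)$ on both sides, and **$\Lambda$ is skew Calabi–Yau**. But $U_A$ is not cyclic, so **the action has no weak homological determinant and $A$ is not skew Calabi–Yau**.

The argument in [LM, §7.3.2] infers that $U_\Lambda\otimes_\Lambda A$ is free over $A$ from the left freeness of $U_\Lambda$. That tensor product uses the right action, which is twisted by $\mu_\Lambda$, and $\mu_\Lambda$ need not preserve $A$. By Theorem 2(2), condition (c) is exactly what the inference requires.
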